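\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exams}[subsection]{Examples}
\newtheorem*{rema*}{Remark}
\newtheorem*{NB}{N.B}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Kac--Moody groups of rank two over a finite field:\\ finite quotients and simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
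\maketitle

\begin{abstract}
We consider the minimal Kac--Moody groups of rank two and indefinite type whose commutation relations are trivial. Their simplicity over finite fields was left open by the theorems of P.-E.~Caprace and B.~R\'emy. For every Cartan matrix of this kind we prove that the group is simple modulo its centre over almost all non-prime finite fields and, in each characteristic, over all finite extensions of a suitable finite field. Over the field with eight elements we determine exactly which matrices give a simple group. Prime fields are not covered. The proof uses the profinite completion of a loop subgroup, and the elements attached to imaginary roots which appear in it.
\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{MSC (2020): 20G44; 20E32; 20E26; 20E42; 20H05}}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Over a large enough finite field, a minimal Kac--Moody group in the sense of J.~Tits \cite{Ti} is a finitely generated lattice for a product of two buildings. When its Weyl group is irreducible, the work of U.~Bader, Y.~Shalom and B.~R\'emy \cite{BS,Re} shows that its non-central normal subgroups have finite index. Simplicity modulo the centre therefore amounts to the absence of finite quotients. P.-E.~Caprace and B.~R\'emy \cite{CR1} proved this absence when the Weyl group is neither finite nor affine. Their argument cannot apply in rank two. There the Weyl group is infinite dihedral, as it is for the residually finite group $\SL_2(\F_q[t,t^{-1}])$.

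In rank two the Cartan matrix is $A=\mat{2}{-a}{-b}{2}$, of indefinite type when $ab>4$. If $a$ or $b$ equals $1$, some root groups attached to prenilpotent pairs do not commute, and Caprace and R\'emy \cite{CR2} derive simplicity from this. If $a,b\ge2$ all these root groups commute. J.~Morita and B.~R\'emy \cite{MR} then obtain simplicity over the algebraic closure of a finite field, and they point out that the question is open over finite fields. T.~Marquis \cite{Ma2} noticed that over $\F_q$ the group depends only on $a$ and $b$ modulo $q-1$, so that it is sometimes a loop group. To our knowledge, no group with $a,b\ge2$ over a finite field was known to be simple modulo its centre.

In this article we settle the question for every indefinite matrix with $a,b\geq 2$ and almost every non-prime finite field. More precisely, for each $f\ge2$ the group over $\F_{p^f}$ is simple modulo its centre for a set of primes $p$ of density one. For each prime $p$, it is simple modulo its centre as soon as $f$ is divisible by a certain integer (Theorem \ref{main}). The underlying criterion is explicit, and over $\F_8$ it decides every case (Theorem \ref{two}). Some restriction on the field is unavoidable (\ref{except}), but ours is probably not the best one: the method says nothing about prime fields.

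Our argument has a point of resemblance with the work of G.~Rousseau \cite{Ro}. When the minimal group has too few commutation relations, he computes in a completion. New elements attached to the imaginary roots appear there, the twisted exponentials. For the loop group of $\SL_2$ these are diagonal matrices whose entries are not monomials. Such matrices lie in O.~Mathieu's completion; we work in the profinite one, using J.-P.~Serre's solution of the congruence subgroup problem \cite{Se}. We find a loop group over the prime field which maps onto a given finite quotient. The torus of the Kac--Moody group is then made of imaginary elements of this loop group, and their action on the root groups forces $A$ to be affine modulo $q-1$. The use of the congruence subgroup property against residual finiteness goes back to P.~Deligne \cite{De}. For lattices in products of trees, the use of non-separable subgroups is due to D.~Wise \cite{Wi} and to M.~Burger and S.~Mozes \cite{BM}.

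The first section puts Tits' presentation in a form adapted to rank two and draws from it two families of morphisms. The second describes the finite simple quotients of the loop group.

The third section is the heart of the paper. It turns the existence of a finite quotient into congruences on the powers of the Coxeter element.

The simplicity theorems are deduced in the fourth section. They need two facts on the order of an integral matrix modulo primes, which are proved in the appendix.

\section{The minimal Kac--Moody group of rank two}

We fix the notation, and we study the morphisms between the groups attached to different matrices and fields.

\subsection{The root system}\label{roots}

1) Let $a,b\ge2$ be integers. The simple roots $\alpha_0,\alpha_1$ and the simple coroots satisfy $\alpha_1(\alpha_0^\vee)=-a$ and $\alpha_0(\alpha_1^\vee)=-b$. The type is affine if $a=b=2$ and indefinite otherwise. The Weyl group $W$ is infinite dihedral, generated by the simple reflections $w_0,w_1$. Let $C=w_1w_0$ be the {\it Coxeter element}, and put
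$$\beta_0=\alpha_0,\qquad \beta_1=-\alpha_1,\qquad \beta_{2n+i}=C^n\beta_i\quad(n\in\Z,\ i=0,1).$$
Then $w_i\beta_n=-\beta_{2i-n}$. The real roots are the $\pm\beta_n$, and each of them is $w\beta_i$ for a unique pair $(w,i)\in W\times\{0,1\}$. We have $\beta_{n+1}+\beta_{n-1}=a\beta_n$ for $n$ even and $\beta_{n+1}+\beta_{n-1}=b\beta_n$ for $n$ odd. The coroots $\beta_n^\vee$ satisfy the same relations with $a$ and $b$ exchanged.

In the basis $(\beta_0,\beta_1)$ the element $C$ is the matrix $\mat{-1}{-a}{b}{ab-1}\in\SL_2(\Z)$. We write $n(M)$ for its order in $\SL_2(\Z/M\Z)$.

\medskip
2) For $j\ge0$ put $a_j=\beta_j(\beta_0^\vee)$ and $b_j=\beta_0(\beta_j^\vee)$. Thus $(a_0,b_0)=(2,2)$ and $(a_1,b_1)=(a,b)$. If $a\equiv b\equiv2$ modulo some integer, the recurrences show that $a_j\equiv b_j\equiv 2$ for all $j$.

Let $\theta\ge1$ satisfy $\theta+\theta^{-1}=\sqrt{ab}$. The eigenvalues of $C$ are $\theta^{\pm2}$. The recurrences give $a_j=\gamma_j(\theta^j+\theta^{-j})$ and $b_j=\gamma_j^{-1}(\theta^j+\theta^{-j})$, with $\gamma_j=1$ for $j$ even and $\gamma_j=\sqrt{a/b}$ for $j$ odd. Hence $a_j,b_j\ge2$ and
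\begin{equation}\label{trace}
a_{2j}=b_{2j}=\tr C^j=a_jb_j-2 .
\end{equation}
For $n$ odd there is a polynomial $P_n\in\Z[X]$ such that $z^n+z^{-n}=(z+z^{-1})P_n((z+z^{-1})^2)$. It satisfies
\begin{equation}\label{odd}
(a_{jn},b_{jn})=P_n(a_jb_j)\cdot(a_j,b_j),\qquad P_n(4)=1 .
\end{equation}
In particular, if $a_jb_j\equiv4 \pmod M$, then $(a_{jn},b_{jn})\equiv(a_j,b_j)\pmod M$ for every odd $n$.

\subsection{The group}\label{group}

1) Let $k$ be a finite field with $q=p^f$ elements. We denote by $G=G(a,b;k)$ the simply connected minimal Kac--Moody group over $k$, see \cite{Ti} or \cite[1.6]{Ro}. It contains a torus $T$, root groups $U_\beta$ for the real roots $\beta$, and a group $N$ with $N/T=W$. Its centre $Z$ is the intersection of the kernels of $\beta_0$ and $\beta_1$ in $T$.

The prenilpotent pairs are the $\{\beta_m,\beta_n\}$ and their opposites. Each $\beta_m(\beta_l^\vee)$ is one of the $a_j$ or $b_j$, hence is at least $2$. So a combination of $\beta_m$ and $\beta_n$ with positive integer coefficients is never equal to $\pm\beta_l$. Tits' commutation relations therefore say that the groups
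$$V^+=\langle U_{\beta_n}\mid n\in\Z\rangle,\qquad V^-=\langle U_{-\beta_n}\mid n\in\Z\rangle$$
are commutative.

\medskip
2) Given two homomorphisms $\varphi_0,\varphi_1$ from $\SL_2(k)$ to a group, we put
$$x_i(u)=\varphi_i\mat1u01,\quad y_i(u)=\varphi_i\mat10u1,\quad h_i(\nu)=\varphi_i\mat{\nu}00{\nu^{-1}},\quad s_i=\varphi_i\mat01{-1}0,\quad \tau=s_1s_0^{-1}.$$
The group $G$ comes with such a pair, for which $x_i(k)=U_{\beta_i}$, $y_i(k)=U_{-\beta_i}$ and $h_i=\beta_i^\vee$. The element $\tau\in N$ lies above $C$. Both $T$ and $\tau$ normalize $V^+$ and $V^-$.

\begin{prop}\label{pres}
The group $G$ is the quotient of the free product $\SL_2(k)*\SL_2(k)$ by the following relations, for $u\in k$ and $\nu\in k^*$.

\smallskip
{\rm(R1)} Conjugation by $h_0(\nu)$ sends $x_1(u)$ to $x_1(\nu^au)$ and $y_1(u)$ to $y_1(\nu^{-a}u)$. Conjugation by $h_1(\nu)$ sends $x_0(u)$ to $x_0(\nu^bu)$ and $y_0(u)$ to $y_0(\nu^{-b}u)$.

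\smallskip
{\rm(R2)} The elements $\tau^nx_i(u)\tau^{-n}$, for $n\in\Z$, $i=0,1$ and $u\in k$, commute with each other.
\end{prop}

\begin{proof}
Let $\widetilde G$ be this quotient. The relations hold in $G$, whence a homomorphism $\widetilde G\to G$. We construct its inverse.

By (R1) the images of $h_0$ and $h_1$ commute in $\widetilde G$, so $T$ lifts to $\widetilde G$. An element $t\in T$ acts on the image of $\varphi_i$ as conjugation by $\diag(\beta_i(t),1)$, and therefore $s_its_i^{-1}=w_i(t)$. Since $W=\langle w_0\rangle*\langle w_1\rangle$, these relations and $s_i^2=h_i(-1)$ present $N$ over $T$. So $N$ lifts.

Let $\beta=w\beta_i$ be a real root and $n\in N$ an element above $w$. We lift $U_\beta$ by sending $nx_i(u)n^{-1}$ to the same expression in $\widetilde G$. As $(w,i)$ is unique, $n$ is unique modulo $T$, and the lift does not depend on it. The lifts are thus compatible with conjugation by $N$.

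Tits' relations, (KMT3) to (KMT7) in \cite[1.5, 1.6]{Ro}, are of three kinds. They describe conjugation by $T$ or by $s_i$, or they are identities in the image of one $\varphi_i$, or they express the commutativity of $V^\pm$. The first two kinds hold in $\widetilde G$ by construction. The last is (R2) together with its conjugate by $s_0$.
\end{proof}

\begin{rema*}
One recovers Marquis' observation that $G$ depends only on $(a,b)$ modulo $q-1$.
\end{rema*}

\begin{coro}\label{perfect}
Suppose $q\ge4$. Then $G$ is perfect, and a non-trivial homomorphism $\pi$ defined on $G$ is injective on each of the groups $x_i(k)$ and $y_i(k)$.
\end{coro}

\begin{proof}
The group $\SL_2(k)$ is perfect, hence so is $G$. The proper normal subgroups of $\SL_2(k)$ are central. So if $\pi$ is not injective on $x_i(k)$ or $y_i(k)$, then $\pi\varphi_i$ is trivial. With $i'=1-i$ we get $\pi(\tau)=\pi(s_{i'})^{\pm1}$. By (R2) the groups $\pi x_{i'}(k)$ and $\pi y_{i'}(k)$ commute, and $\pi\varphi_{i'}$ is trivial too.
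\end{proof}

\begin{prop}\label{morph}
a) For $j\ge1$ there is a homomorphism $\iota_j:G(a_j,b_j;k)\to G$ which sends $x_0(u)$ to $x_0(u)$ and $\tau$ into $\tau^jT_2$. Here $T_2$ is the $2$-group generated by $h_0(-1)$ and $h_1(-1)$, which is normal in $N$.

b) Suppose $a\equiv b\equiv2\pmod{p-1}$, and let $\lambda\in k^*$. There is a homomorphism $\psi_\lambda:G(2,2;\F_p)\to G$ which sends $V^\pm$ into $V^\pm$ and satisfies
$$x_0(1)\mapsto x_0(1),\quad y_0(1)\mapsto y_0(1),\quad x_1(1)\mapsto x_1(\lambda),\quad y_1(1)\mapsto y_1(\lambda^{-1}),\quad\tau\mapsto h_1(\lambda)\tau .$$
\end{prop}

\begin{proof}
a) Write $j=2n+i$ with $i\in\{0,1\}$, and let $\varphi_j$ be the conjugate of $\varphi_i$ by $\tau^n$. It corresponds to the roots $\pm\beta_j$ and to the coroot $\beta_j^\vee$. So the pair $(\varphi_0,\varphi_j)$ satisfies (R1) with exponents $(a_j,b_j)$. The element $\tau$ of this pair is $\tau^ns_i\tau^{-n}s_0^{-1}$. It belongs to $\langle s_0,s_1\rangle$ and lies above $C^j$. Now $\langle s_0,s_1\rangle/T_2$ is generated by two involutions and maps onto $W$, so it is equal to $W$. The element is thus in $\tau^jT_2$. It normalizes $V^+$, which gives (R2).

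b) Restrict to $\SL_2(\F_p)$ the homomorphisms $\varphi_0$ and $g\mapsto\varphi_1(\diag(\lambda,1)\,g\,\diag(\lambda,1)^{-1})$. This does not change $h_0$ and $h_1$, and it replaces $s_1$ by $h_1(\lambda)s_1$. For $\nu\in\F_p^*$ we have $\nu^a=\nu^b=\nu^2$, whence (R1) with exponents $(2,2)$. The element $h_1(\lambda)\tau$ normalizes $V^+$ and $V^-$, whence (R2) and the assertion on $V^\pm$.
\end{proof}

\section{The loop group and its completions}

In this section $a=b=2$ and the field is $\F_p$. We put $R=\F_p[t,t^{-1}]$.

\subsection{Imaginary elements}\label{imag}

1) The group $G(2,2;\F_p)$ is a central extension of $\SL_2(R)$, see \cite[7.6]{Ma1}, or \cite[1.12 and 4.12.3a]{Ro}. The projection sends $x_i(u)$ to $\mat1{ut^i}01$, $y_i(u)$ to $\mat10{ut^{-i}}1$ and $\tau$ to $\diag(t,t^{-1})$. It maps $V^+$ (resp.\ $V^-$) onto the upper (resp.\ lower) unitriangular group.

\medskip
2) For $z\in1+t\F_p[t]$ we call $d(z)=\diag(z,z^{-1})$ an {\it imaginary element}. If $z\ne1$ it is not in $\SL_2(R)$. It lies in the completion $\SL_2(\F_p(\!(t)\!))$, where it is a convergent product of the twisted exponentials $\diag((1-\lambda t^n)^{-1},1-\lambda t^n)$ of \cite[2.12]{Ro}. It can also be reduced modulo any maximal ideal of $R$ not containing $z$. It acts on the whole upper unitriangular group by one scalar $z^2$, and so makes no difference between the two $W$-orbits of real roots.

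\subsection{The congruence subgroup property}\label{csp}

The ring $R$ is the ring of $S$-integers of the global field $\F_p(t)$, for the set $S=\{0,\infty\}$ of two places. The main theorem of \cite{Se} therefore gives the following statement.

\begin{theo*}[Serre]
Every subgroup of finite index of $\SL_2(R)$ contains the kernel of $\SL_2(R)\to\SL_2(R/I)$ for some non-zero ideal $I$.
\end{theo*}

\begin{coro}\label{loopquot}
Let $\pi$ be a homomorphism of $G(2,2;\F_p)$ onto a non-commutative finite simple group $F$.

a) There is a maximal ideal $\mathfrak p$ of $R$ such that $F$ can be identified with $\PSL_2(R/\mathfrak p)$, and $\pi$ with reduction modulo $\mathfrak p$.

b) An element of $F$ which normalizes a non-trivial subgroup of $\pi(V^+)$ and a non-trivial subgroup of $\pi(V^-)$ is the reduction of an imaginary element.
\end{coro}

\begin{proof}
a) The map $\pi$ kills the centre, so by \ref{csp} it factors through the image of $\SL_2(R)$ in some $\SL_2(R/I)$. This image is the whole group, since $R/I$ is a finite product of local rings and its $\SL_2$ is generated by elementary matrices. The kernel of $\SL_2(R/I)\to\prod_{\mathfrak p\supset I}\PSL_2(R/\mathfrak p)$ is solvable, so $F$ is a quotient of this product. Being simple and non-commutative, it is a quotient of one factor. That factor is not solvable, hence is simple.

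b) Such an element fixes the points $\infty$ and $0$ of the projective line, so it is diagonal. By the Chinese remainder theorem, every class modulo $\mathfrak p$ meets $1+t\F_p[t]$.
\end{proof}

\section{Finite quotients of the Kac--Moody group}

We return to $G=G(a,b;k)$. A finite quotient will always mean a non-trivial one. Negative powers of $p$ are taken modulo $q-1$. We begin with some cases where finite quotients exist.

\begin{prop}\label{except}
If $a\equiv p^i+p^j$ and $b\equiv p^{-i}+p^{-j}$ modulo $q-1$, for some integers $i,j$, then $G$ has a finite quotient.
\end{prop}

\begin{proof}
Let $E$ be the ring of $\F_p$-linear endomorphisms of $k$. It contains $k$ and the Frobenius map $\Phi$, with $\Phi u=u^p\Phi$ for $u\in k$. Let $\varphi_0$ be the inclusion of $\SL_2(k)$ in $\GL_2(E)$, and $\varphi_1$ its conjugate by $\diag(\Phi^{-i},\Phi^{-j})$. The upper right entry of $x_1(u)$ is $\Phi^{-i}u\Phi^j$, and
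$$\nu\,\Phi^{-i}u\Phi^j\,\nu=\Phi^{-i}\nu^{p^i+p^j}u\,\Phi^j,\qquad h_1(\nu)=\diag(\nu^{p^{-i}},\nu^{-p^{-j}}).$$
This gives (R1) for $x_0$ and $x_1$, and the computation for $y_0$ and $y_1$ is the same. As $\tau$ is diagonal, (R2) holds.
\end{proof}

\begin{defi}\label{defs}
The pair $(a,b)$ is {\it affine modulo} a divisor $M$ of $q-1$ if $(a,b)\equiv(2p^i,2p^{-i})\pmod M$ for some $i$. A {\it generating divisor} for $k$ is an odd divisor $m>1$ of $q-1$ such that the $m$-th roots of unity generate the field $k$. If there is one, then $q\ge4$.
\end{defi}

\begin{prop}\label{key}
Let $m$ be a generating divisor for $k$. Suppose that $a\equiv b\equiv2\pmod{p-1}$ and $ab\equiv4\pmod m$. Suppose also that $G$ has a finite quotient in which the order of $\tau$ is prime to $m$. Then $(a,b)$ is affine modulo $q-1$.
\end{prop}

\begin{proof}
As $G$ is perfect, we may assume that the quotient $\pi:G\to F$ is simple and non-commutative. Then $\pi(Z)=1$. Choose $\lambda\in k^*$ of order $m$ and put $c=h_1(\lambda)$.

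\medskip
a) {\it The element $\pi(c)$ is a power of $\pi(c\tau)$.} The values of $\beta_0,\beta_1,\beta_2,\beta_3$ on $\beta_1^\vee$ are $b$, $2$, $b$, $ab-2$. Since $ab\equiv4\pmod m$, we get
$$\beta_i(\tau^{-1}c\tau)=\beta_{i+2}(c)=\beta_i(c)\qquad(i=0,1).$$
So $\tau^{-1}c\tau\in cZ$, and $\pi(c)$ commutes with $\pi(\tau)$. Their orders are coprime, whence the assertion.

\medskip
b) {\it The loop group maps onto $F$.} Let $\psi=\psi_\lambda$ be as in \ref{morph}b, and let $Y^\pm\subset F$ be the images under $\pi\psi$ of the subgroups $V^\pm$ of $G(2,2;\F_p)$. They are normalized by $\pi(c\tau)$, hence by $\pi(c)$. So $Y^+$ contains $\pi x_0(\lambda^{bn})$ and $\pi x_1(\lambda^{1+2n})$ for all $n\in\Z$.

The integers $b$ and $2$ are prime to $m$. The powers of $\lambda^b$, and those of $\lambda^2$, are therefore all the $m$-th roots of unity, and they span $k$ over $\F_p$. Hence $Y^+$ contains $\pi x_0(k)$ and $\pi x_1(k)$. In the same way $Y^-$ contains $\pi y_0(k)$ and $\pi y_1(k)$. These four groups generate $F$, so $\pi\psi$ is onto.

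\medskip
c) {\it The torus consists of imaginary elements.} By \ref{loopquot}a we have $F=\PSL_2(\F)$ for a finite field $\F$, and $Y^+$, $Y^-$ are the two unitriangular groups. Write $\pi x_i(u)=\mat1{g_i(u)}01$. The maps $g_i:k\to\F$ are additive, and injective by \ref{perfect}. The element $\pi h_i(\nu)$ normalizes the non-trivial groups $\pi x_0(k)\subset Y^+$ and $\pi y_0(k)\subset Y^-$. By \ref{loopquot}b it acts on all of $Y^+$ by one scalar $\chi_i(\nu)\in\F^*$. Thus
$$g_i(\nu^2u)=\chi_i(\nu)g_i(u),\qquad g_1(\nu^au)=\chi_0(\nu)g_1(u),\qquad g_0(\nu^bu)=\chi_1(\nu)g_0(u).$$

Put $\sigma_i=g_i/g_i(1)$. The first relation gives $\chi_i(\nu)=\sigma_i(\nu^2)$ and $\sigma_i(\nu^2u)=\sigma_i(\nu^2)\sigma_i(u)$. Every element of $k$ is a sum of squares, so $\sigma_i:k\to\F$ is an embedding of fields. The other two relations become $\sigma_1(\nu)^a=\sigma_0(\nu)^2$ and $\sigma_0(\nu)^b=\sigma_1(\nu)^2$. Finally there is an integer $l$ with $\sigma_0(\nu)=\sigma_1(\nu)^{p^l}$ for all $\nu$. Taking for $\nu$ a generator of $k^*$, we get $a\equiv2p^l$ and $bp^l\equiv2$ modulo $q-1$.
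\end{proof}

\begin{theo}\label{crit}
Let $m$ be a generating divisor for $k$, and let $j\ge1$ satisfy
$$a_j\equiv b_j\equiv2\pmod{p-1},\qquad a_jb_j\equiv4\pmod m .$$
If $G$ has a finite quotient, then $(a_{jm^e},b_{jm^e})$ is affine modulo $q-1$ for all large $e$. In particular $(a_j,b_j)$ is affine modulo $m$.
\end{theo}

\begin{NB}
There is no hypothesis on $(a,b)$. By \eqref{trace} the integer $j=2\,n(m)\,n(p-1)$ always qualifies.
\end{NB}

\begin{proof}
Let $\pi$ be the map onto a finite quotient, and $J=jm^e$. For large $e$ the order of $\pi(\tau^J)$ is prime to $m$. As $m$ is odd, the order of the group $\pi(T_2\langle\tau^J\rangle)$ is prime to $m$ as well. So $\pi\iota_J$ sends the element $\tau$ of $G(a_J,b_J;k)$ to an element of order prime to $m$. By \ref{perfect} the homomorphism $\pi\iota_J$ is not trivial.

We have $a_jb_j\equiv4$ both modulo $m$ and modulo $p-1$. By \eqref{odd}, $(a_J,b_J)\equiv(a_j,b_j)$ modulo both numbers. We can thus apply \ref{key} to $G(a_J,b_J;k)$, and both assertions follow.
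\end{proof}

\begin{defi}\label{obstr}
An {\it obstruction} for $(a,b;k)$ is a triple $(m,r,\ell)$ such that:

\smallskip
(O1) $m$ is a generating divisor for $k$, and $r$ is a prime factor of $q-1$;

(O2) $\ell$ is a prime factor of $n(r)$, and $\ell\neq r$;

(O3) no prime factor of $m(p-1)$ is congruent to $0$ or $\pm1$ modulo $\ell$.
\end{defi}

\begin{coro}\label{noquot}
If there is an obstruction for $(a,b;k)$, then $G$ has no finite quotient.
\end{coro}

\begin{proof}
As $m>1$, (O3) forces $\ell\geq5$. The order of $\SL_2(\Z/M\Z)$ is $M^3\prod(1-u^{-2})$, where $u$ runs over the prime factors of $M$. So, by (O3), $\ell$ divides neither $m$ nor $j=2\,n(m)\,n(p-1)$.

Suppose that $G$ has a finite quotient. By \ref{crit} there is $J=jm^e$ with $a_Jb_J\equiv4\pmod r$. By \eqref{trace} the matrix $C^J$ has trace $2$ modulo $r$, so it is unipotent modulo $r$. Hence $n(r)$ divides $Jr$, which contradicts (O2).
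\end{proof}

\begin{coro}\label{odddeg}
Suppose that $f\ge3$ is odd and that $a\equiv b\equiv2\pmod{p-1}$. Put $m=(q-1)/(p-1)$. If $G$ has a finite quotient, then $n(m)$ is odd and $a\equiv p^ib\pmod m$ for some $i$.
\end{coro}

\begin{proof}
The number $m=1+p+\dots+p^{f-1}$ is odd and larger than $p^{f-1}$. So it is a generating divisor, and $p$ has order $f$ modulo $m$. Put $n=n(m)$. By \ref{roots}.2 the integer $j=n$ satisfies the hypotheses of \ref{crit}. Hence $(a_n,b_n)\equiv(2p^l,2p^{-l})\pmod m$ for some $l$.

Suppose $n$ even. Then $a_n=b_n$, so $p^{2l}\equiv1$, and $p^l\equiv1$ because $f$ is odd. By \eqref{trace} the matrix $B=C^{n/2}$ has trace $2$ modulo $m$. The Cayley--Hamilton theorem gives $1\equiv B^2\equiv2B-1$, so $B\equiv1\pmod m$. This contradicts the definition of $n$.

So $n$ is odd, and $(a_n,b_n)=P_n(ab)\cdot(a,b)$ by \eqref{odd}. The factor $P_n(ab)$ is invertible modulo $m$, since $a_n$ is. Therefore $a\equiv p^{2l}b\pmod m$.
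\end{proof}

\section{Simplicity}

We now combine the preceding section with the normal subgroup theorem.

\subsection{Normal subgroups}\label{nst}

1) The following result is due to Bader, Shalom and R\'emy \cite{BS,Re}. See also \cite{CR1}, and \cite{MR} for its use in rank two.

\begin{theo*}
Consider a minimal Kac--Moody group over $\F_q$ whose Weyl group is irreducible and infinite, with a growth series that converges at $1/q$. Every normal subgroup is central or of finite index.
\end{theo*}

The growth series of the infinite dihedral group is $(1+X)/(1-X)$, so the theorem applies to $G$ for every $q$. The group $G$ is infinite and $Z$ is finite. For $q\ge4$ it is perfect, so {\it $G/Z$ is simple if and only if $G$ has no finite quotient.}

\medskip
2) Suppose that $q\geq4$ and that $G$ has no finite quotient. Let $k'$ be a finite extension of $k$. A homomorphism from $G(a,b;k')$ to a finite group is trivial on the image of $G$, so it kills $x_0(1)$. By \ref{perfect} it is trivial. Simplicity thus passes to finite extensions of the field.

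\begin{theo}\label{main}
Let $a,b\ge2$ with $ab>4$.

a) For every prime $p$ there is an integer $d\geq1$ such that $G(a,b;\F_{p^f})$ is simple modulo its centre whenever $d$ divides $f$.

b) For every $f\ge2$, the primes $p$ for which $G(a,b;\F_{p^f})$ is simple modulo its centre have natural density one among all primes.

c) Among the prime powers $q\le X$ which are not prime, the proportion of those for which $G(a,b;\F_q)$ is simple modulo its centre tends to $1$ as $X\to\infty$.
\end{theo}

\begin{proof}
By \ref{noquot} and \ref{nst} it is enough to have an obstruction over a subfield of $\F_{p^f}$. For a) this is Proposition \ref{every}. For b) it is Proposition \ref{almost}, applied to a prime factor $\kappa$ of $f$. Assertion c) follows from b) with $f=2$, because the proportion of squares of primes among these $q$ tends to $1$.
\end{proof}

\begin{theo}\label{two}
Let $a,b\ge2$, and let $q=2^f$ with $f\ge3$ odd.

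a) The group $G/Z$ is simple unless $a\equiv2^ib\pmod{q-1}$ for some $i$.

b) If $a/b\notin 2^{\Z}$, then $G/Z$ is simple as soon as $q\ge\max(a,b)^2$.

c) For $q=8$, the group $G/Z$ is simple if and only if $(a,b)$ is not congruent modulo $7$ to one of
$$(2,2),\quad(4,1),\quad(1,4),\quad(3,5),\quad(5,3),\quad(6,6).$$
\end{theo}

\begin{proof}
Congruences modulo $p-1=1$ always hold, so a) follows from \ref{odddeg} and \ref{nst}.

b) Suppose $a\equiv2^ib\pmod{q-1}$. Exchanging $a$ and $b$ if necessary, we may take $0\le i\le(f-1)/2$. Then $a$ and $2^ib$ are positive and at most $q/\sqrt2<q-1$, so they are equal.

c) The six pairs are those of \ref{except}, so their groups have finite quotients. Conversely, suppose that $G$ has a finite quotient. By \ref{odddeg} the order of $C$ in $\SL_2(\F_7)$ is odd, so it is $1$, $7$ or $3$. The trace $ab-2$ is then $2$ or $-1$ modulo $7$.

If $ab\equiv4$, we apply \ref{crit} with $m=7$ and $j=1$, and we find the first three pairs. If $ab\equiv1$, we apply it with $j=3$. Then $a_3=a(ab-3)\equiv-2a$ must be $1$, $2$ or $4$ modulo $7$. So $a$ is $3$, $6$ or $5$, and we find the last three pairs.
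\end{proof}

\begin{exams}
1) The groups $G(2,3;\F_8)$ and $G(3,3;\F_8)$ are simple modulo their centres.

2) So is $G(3,3;\F_{27})$. Here $a_j=b_j$ takes the values $2,3,7,18,47,123,322,843$ for $0\leq j\le7$. Thus $a_3$ is even and $a_7\equiv-2\pmod{13}$. By \eqref{odd}, $a_{21}$ has both properties. We apply \ref{crit} with $m=13$ and $j=21$. The classes $2\cdot3^i$ modulo $13$ are $2$, $6$ and $5$, and $-2$ is not among them.
\end{exams}

\subsection{Comparison with \cite{MR}, and the remaining cases}

1) Over the algebraic closure of $\F_p$, the group is an increasing union of groups to which \ref{main}a applies. So it is simple modulo its centre, which is the theorem of Morita and R\'emy.

2) For $k=\F_p$, the conclusion of \ref{crit} already follows from its hypotheses, and we learn nothing. Over other fields, too, we do not know whether \ref{except} lists all the pairs for which a finite quotient exists, as it does for $q=8$. In particular we do not prove that a given indefinite matrix yields a simple group for all large $q$.

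\section{Appendix: the order of the Coxeter element modulo primes}

We construct the obstructions used in \ref{main}. From now on $ab>4$.

\subsection{Preliminaries}\label{prelim}

The trace of $C$ is at least $3$. So $C$ has infinite order, and $n(r)\to\infty$ with the prime $r$. The discriminant $D=(ab-2)^2-4$ is positive and not a square. If $r$ does not divide $2D$, then $C$ has distinct eigenvalues modulo $r$. In that case $n(r)$ divides $r-1$ if $D$ is a square modulo $r$, and it divides $r+1$ otherwise.

\begin{lemm}\label{cheb}
Let $p,u,\ell$ be primes, with $\ell$ odd and different from $p$ and $u$. Let $g\ge1$. There is an odd prime $v\ne p$, with $v\equiv2\pmod\ell$, such that $u^g$ divides the order of $p$ modulo $v$.
\end{lemm}

\begin{proof}
Let $K$ be the field of $u^{g+1}$-th roots of unity and $K'=K(p^{1/u^2})$. The real field $\Q(p^{1/u^2})$ is not Galois over $\Q$, so $K'\ne K$. The field $K'$ is Galois over $\Q$ and unramified at $\ell$. It is therefore linearly disjoint from the field of $\ell$-th roots of unity.

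By Chebotarev's theorem, infinitely many primes $v\equiv2\pmod\ell$ split completely in $K$ but not in $K'$. For such a prime $v\ne p$, the number $u^{g+1}$ divides $v-1$, and $p$ is not a $u^2$-th power modulo $v$. So $u^2$ does not divide the index of $\langle p\rangle$ in $\F_v^*$, and $u^g$ divides the order of $p$.
\end{proof}

\begin{prop}\label{every}
For every prime $p$ there is a finite field $k$ of characteristic $p$ with an obstruction for $(a,b;k)$.
\end{prop}

\begin{proof}
Fix a prime $r_0>p+1$ modulo which $D$ is not a square. By Dirichlet's theorem and \ref{prelim}, there is a prime $r>p$ with
$$r\equiv r_0\pmod{4D\,(r_0+1)\,(p+1)!}\qquad\hbox{and}\qquad n(r)>r_0+1 .$$
By quadratic reciprocity $D$ is not a square modulo $r$, so $n(r)$ divides $r+1$. Each prime at most $p+1$ has the same exponent in $r+1$ as in $r_0+1$. Hence $n(r)$ has a prime factor $\ell>p+1$. We have $\ell\ge5$, and $\ell$ does not divide $r(r-1)$.

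For each prime power $u^g$ exactly dividing $r-1$, choose a prime $v$ as in \ref{cheb}. Let $m$ be the least common multiple of these primes, $d$ the order of $p$ modulo $m$, and $k=\F_{p^d}$. Then $m$ is a generating divisor for $k$. Since $r-1$ divides $d$, the prime $r$ divides $p^d-1$. This gives (O1) and (O2). The prime factors of $m$ are congruent to $2$ modulo $\ell$, and those of $p-1$ lie between $2$ and $\ell-2$. This gives (O3).
\end{proof}

\begin{prop}\label{almost}
Let $\kappa$ be a prime. The primes $p$ for which there is an obstruction for $(a,b;\F_{p^\kappa})$ have natural density one.
\end{prop}

\begin{NB}
For the theorems of Mertens, Siegel--Walfisz and Brun--Titchmarsh see \cite{MV}. We also use the following sieve bound \cite[Theorem 3.12]{HR}: the number of primes $u\le Y$ with $hu+1$ prime is $O\big(\frac{h}{\phi(h)}\frac{Y}{\log^2Y}\big)$, uniformly in $h\geq1$, where $\phi$ is Euler's function.
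\end{NB}

\begin{proof}
Let $X\to\infty$, let $\Pi$ be the number of primes $p\le X$, and put $L=\log\log X$. ``Almost all $p$'' means all but $o(\Pi)$ of them. Implied constants may depend on $a$, $b$ and $\kappa$.

We say that a prime $r$ is {\it primitive} for $p$ if $p$ has order $\kappa$ modulo $r$. Then $r$ is a generating divisor for $\F_{p^\kappa}$. For a given prime $r\equiv1\pmod\kappa$, this means that $p$ lies in one of $\kappa-1$ classes modulo $r$.

\medskip
a) {\it Almost all $p$ have a primitive prime $m\le L$.} For fixed $B$, the primes $p$ with no primitive prime up to $B$ have density $\prod\big(1-\frac{\kappa-1}{v-1}\big)$, the product being over the primes $v\le B$ with $v\equiv1\pmod\kappa$. This tends to $0$ as $B\to\infty$.

\medskip
b) Let $\mathcal R_0$ be the set of primes $r\equiv1\pmod\kappa$ with $e^{\sqrt L}<r\le e^L=\log X$. By Mertens' theorem, $\sum_{\mathcal R_0}1/r=\frac{\log L}{2(\kappa-1)}+o(1)$. For large $X$ and $r\in\mathcal R_0$, the order $n(r)$ divides $r-1$ or $r+1$. Let $\mathcal R$ be the set of $r\in\mathcal R_0$ for which $n(r)$ has a prime factor larger than $L^2$, and choose such a factor $\ell_r$. We claim that {\it the sum of $1/r$ over $\mathcal R_0\setminus\mathcal R$ is bounded.}

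Consider first the primes with $n(r)\le r^{1/3}$. If $n(r)=n$, then $r$ divides the non-zero integer $\tr C^n-2$, which has $O(n)$ prime factors. So there are $O(Y^{2/3})$ such primes up to $Y$, and the sum of their inverses converges.

For any other $r\in\mathcal R_0\setminus\mathcal R$, the integer $n=n(r)$ exceeds $e^{\sqrt L/3}$ and has no prime factor above $L^2$. Also $r\equiv\pm1\pmod n$, so a given $n$ contributes $O(L/n)$ to the sum. Put $\eta=1/\log L$. Summing over all such $n$, and with $u$ running over primes, we have
$$\sum\frac1n\ \le\ e^{-\eta\sqrt L/3}\prod_{u\le L^2}(1-u^{\eta-1})^{-1}\ \le\ e^{-\sqrt L/(3\log L)}(\log L)^{O(1)},$$
because $u^\eta\le e^2$ in the product. This is $o(1/L)$, which proves the claim.

\medskip
c) {\it Almost all $p$ have a primitive prime $r\in\mathcal R$.} Let $\omega(p)$ be the number of these primes, and $\mu=\sum_{\mathcal R}\frac{\kappa-1}{r-1}$. By b), $\mu\to\infty$. The first two moments of $\omega$ involve only moduli up to $\log^2X$. The Siegel--Walfisz theorem therefore gives
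$$\sum_{p\le X}(\omega(p)-\mu)^2\le(\mu+o(1))\,\Pi .$$
So $\omega(p)=0$ for $O(\Pi/\mu)$ primes $p\le X$.

\medskip
d) Call $p$ {\it bad} if some $r\in\mathcal R$ is primitive for $p$ and some prime factor $u$ of $p-1$ is congruent to $0$ or $\pm1$ modulo $\ell_r$. We show that {\it almost no $p$ is bad.}

Fix $\delta$ with $0<\delta<1/2$. If $p-1$ has a prime factor $u>X^{1-\delta}$, then $p=hu+1$ with $h<X^\delta$. By the sieve bound, the number of such $p$ is
$$O\Big(\sum_{h<X^\delta}\frac{X}{\phi(h)\log^2X}\Big)=O(\delta\,\Pi)+o(\Pi),$$
with an absolute constant in $O(\delta\,\Pi)$.

Now fix $r\in\mathcal R$ and a prime $u\le X^{1-\delta}$. If $r$ is primitive for $p$ and $u$ divides $p-1$, then $u\ne r$, and $p$ lies in one of $\kappa-1$ classes modulo $ru$. For large $X$ we have $ru\le X^{1-\delta/2}$. By the Brun--Titchmarsh inequality there are $O(\Pi/(\delta ru))$ such primes $p$. The same inequality and partial summation show that the sum of $1/u$, over the primes $u\le X$ congruent to $0$ or $\pm1$ modulo $\ell_r$, is $O(L/\ell_r)=O(1/L)$. Summing over $r\in\mathcal R$, we find $O(\delta^{-1}\Pi\log L/L)=o(\Pi)$ primes.

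The number of bad primes is thus at most $O(\delta\,\Pi)+o(\Pi)$, and $\delta$ is arbitrary.

\medskip
e) Let $p$ be a prime which is not bad, with $m$ as in a) and $r$ as in c). Put $\ell=\ell_r$. Condition (O1) holds for $\F_{p^\kappa}$, since $m$ and $r$ are primitive. Condition (O2) holds since $\ell$ divides $n(r)$, which divides $r\pm1$. Finally (O3) holds since $p$ is not bad and $3\le m\le L<\ell-1$. So $(m,r,\ell)$ is an obstruction.
\end{proof}

\bigskip
\noindent{\bf Index of notation}

\medskip
\noindent{\bf\ref{roots}}: $a$, $b$, $W$, $C$, $\beta_n$, $n(M)$, $a_j$, $b_j$, $P_n$
\qquad{\bf\ref{group}}: $G(a,b;k)$, $T$, $N$, $Z$, $V^\pm$, $x_i$, $y_i$, $h_i$, $s_i$, $\tau$

\smallskip
\noindent{\bf\ref{morph}}: $\iota_j$, $T_2$, $\psi_\lambda$
\qquad{\bf\ref{imag}}: $R$, $d(z)$
\qquad{\bf\ref{defs}}: affine modulo $M$, generating divisor

\smallskip
\noindent{\bf\ref{obstr}}: obstruction
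\qquad{\bf\ref{prelim}}: $D$

\end{document}
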